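\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Hasse principle violation in families]{A short proof of Hasse principle violation for families of quartic del Pezzo surfaces and hyperelliptic curves of every genus}
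\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Liang proved that every number field carries infinitely many explicit one-parameter families of quartic del Pezzo surfaces, and of hyperelliptic curves of any given genus $g\equiv1\bmod4$, whose rational fibers all violate the Hasse principle. We give a short proof, based on different equations, which works for every $g\geq1$. Three visible quadratic points make each fiber locally solvable. One computation of Hilbert symbols gives a Brauer--Manin obstruction on the curves, on the surfaces and on the total spaces.
\end{abstract}

\maketitle

\section{Introduction}

A variety over a number field $K$ \emph{violates the Hasse principle} if it has points over all completions of $K$ but none over $K$. Lind \cite{Lind} and Reichardt \cite{Rei} found such curves of genus $1$ over $\Q$, and Coray and Manoil \cite{CM} treated higher genus. For del Pezzo surfaces of degree $4$ the classical example is that of Birch and Swinnerton-Dyer \cite{BSD}; see Jahnel and Schindler \cite{JS} for many more.

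One may ask for an \emph{algebraic family} of violations, that is, a morphism $\bV\to\PP^1$ all of whose fibers over $\PP^1(K)$ violate the Hasse principle. Over $\Q$, nonisotrivial families of genus $1$ curves are due to Colliot-Th\'el\`ene and Poonen \cite{CTP} and, in explicit form, to Poonen \cite{Poo01}. Nguyen \cite{Ngu} obtained hyperelliptic families over $\Q$ of genus $g>5$ with $4\nmid g$. Huang and Liang \cite[Theorems 1.1 and 5.1]{HL} dealt with an arbitrary number field, for quartic del Pezzo surfaces and for hyperelliptic curves of genus $g\equiv1\bmod4$. The purpose of this paper is to give a simple proof of their theorem. The condition on $g$ disappears in the process.

\begin{thm}[Propositions \ref{smooth} and \ref{variation}, Theorem \ref{arith}]\label{main}
For every number field $K$ and every integer $g\geq1$, there are infinitely many explicit nonisotrivial families $\bS\to\PP^1$ of del Pezzo surfaces of degree $4$, and $\bX\to\PP^1$ of hyperelliptic curves of genus $g$, with the following property. For each $\theta\in\PP^1(K)$, the fibers $\bS_\theta$ and $\bX_\theta$ are smooth, have points over all completions of $K$, and have no zero-cycle of degree $1$. The Brauer--Manin obstruction accounts for these violations of the Hasse principle.
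\end{thm}

Theorem \ref{arith} establishes for our families every conclusion that \cite[Theorem 5.1]{HL} establishes for the families considered there. This includes solvability of all fibers over all local fields containing $K$.

The method can be seen on a single curve over $\Q$:
\begin{equation}\label{example}
s^2-17=(t-1)(t+3)(136\,t^{2g}+3).
\end{equation}
Above $t=1,0,\infty$ lie points defined over $\Q(\sqrt{17})$, $\Q(\sqrt2)$, $\Q(\sqrt{34})$, and each completion of $\Q$ contains one of these fields. If there were a rational point, then $t$ would be integral at $17$, by parity of valuations. The last factor would then be congruent to the nonresidue $3$ modulo $17$. By quadratic reciprocity, its numerator would have an odd prime divisor modulo which $17$ is not a square. Reducing \eqref{example} modulo that prime gives a contradiction.

The general proof follows these lines. In \cite{HL}, four prime elements are chosen with the help of ray class fields. Local points are then found by the Hasse--Weil bound and a case analysis on the place and on $\theta$, a second case analysis evaluates the Brauer class, and the Amer--Brumer theorem handles zero-cycles. Here the parameters are a rational prime and a nonresidue, the local points are written down, and all values of $\theta$ are treated together. No result of \cite{HL} is used.

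Several ideas come from earlier work. The reciprocity argument is of the Lind--Reichardt type. Our surfaces and their quaternion algebra are variants of those in \cite{BSD,JS,HL}, and as in \cite{HL} the genus $1$ curves are hyperplane sections of the surfaces. Poonen \cite{Poo10} obtained local points on a double cover by prescribing values that include $a$, $b$ and $ab$. Confining a parameter locally by substituting a rational function for it is a device of \cite{CTP,Poo01}. Our contribution is the choice of equations \eqref{eqX} and \eqref{eqS}, for which these ideas work together without further conditions.

As in \cite[Corollaries 1.2 and 1.3]{HL}, we record two consequences.

\begin{corollary}[Corollary \ref{sha}]
Over every number field $K$ there is an explicit family $\bE\to\PP^1$ of elliptic curves with nonconstant $j$-invariant such that one algebraic family of torsors gives an element of order $2$ of $\Sha(K,\bE_\theta)$ for all $\theta\in\PP^1(K)$.
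\end{corollary}

\begin{corollary}
Over every number field, and in every genus $g\geq1$, infinitely many explicit hyperelliptic curves violate the Hasse principle.
\end{corollary}

The second statement is proved in \cite{HL} for odd $g$. Wu \cite{Wu} had earlier given explicit curves of genus $1$ over number fields not containing $\sqrt{-1}$.

\subsection*{Organization of the paper}
The parameters are fixed in \S\ref{secpar} and the families are defined in \S\ref{secfam}. In \S\ref{secgeo} we check that the rational fibers are smooth and vary in moduli. The violation of the Hasse principle is proved in \S\ref{secarith}, and \S\ref{sectotal} extends it to the total spaces.

\subsection*{Notation}
A \emph{local field} means a finite extension $L$ of a completion $K_\pi$ of the number field $K$. In a field with a non-archimedean absolute value $|\cdot|$, the sign $\equiv$ denotes congruence modulo the maximal ideal. If the valuation is discrete, $\val$ is its normalization with value group $\mathbb Z$. In a complete discretely valued field of residue characteristic different from $2$, an element $\equiv1$ is a square.

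We write $(\alpha,\beta)$ for a quaternion class, and $(\alpha,\beta)_L\in\{\pm1\}$ for the Hilbert symbol of a local field. The symbol is a nondegenerate symmetric pairing on $L^*/L^{*2}$, equal to $1$ exactly when $\beta$ is a norm from $L(\sqrt\alpha)$. Besides the reciprocity law, we use the following standard facts \cite[Chapters XIII and XIV]{Serre}.
\begin{itemize}
\item[(H1)] If $L$ is non-archimedean of odd residue characteristic, then $L^*/L^{*2}$ has order $4$. For a unit $\beta$ of such a field, $(\alpha,\beta)_L=-1$ if and only if $\val(\alpha)$ is odd and $\beta$ is not a square.
\item[(H2)] If $\alpha,\beta\in K_\pi^*$, then $(\alpha,\beta)_L=(\alpha,\beta)_{K_\pi}^{[L:K_\pi]}$.
\end{itemize}

\section{Choice of arithmetic parameters}\label{secpar}

We fix
\begin{itemize}
\item a prime number $p\equiv1\bmod8$ that is unramified in $K$;
\item an element $e\in\mathcal O_K$, prime to $p$, which is a nonsquare modulo an odd number of the primes of $K$ above $p$.
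\end{itemize}
There are infinitely many such $p$, and for each of them the Chinese remainder theorem provides $e$. Since $p$ is a uniformizer at each $\pi\mid p$, facts (H1) and (H2) give
\begin{equation}\label{product}
\prod_{\omega\mid p}(p,e)_{K'_\omega}=(-1)^{[K':K]}
\end{equation}
for every finite extension $K'/K$, where $\omega$ runs over the places of $K'$ above $p$.

Let $\theta$ be the coordinate of $\PP^1$ and put
\begin{equation}\label{bc}
c=c(\theta)=e+\frac{p^2}{\theta^2-p},\qquad b=b(\theta)=p-c^2 .
\end{equation}
These functions are regular on $U=\PP^1\setminus\{\theta^2=p\}$, and $c(\infty)=e$.

\begin{lemma}\label{valued}
Let $L\supset K$ be a complete discretely valued field in which $p$ is not a square. Then its residue characteristic is not $2$, and
\begin{equation}\label{max}
|\xi^2-p\eta^2|=\max(|\xi^2|,|p\eta^2|)\qquad\text{for all }\xi,\eta\in L.
\end{equation}
Moreover $\PP^1(L)=U(L)$, and at each $\theta\in\PP^1(L)$ the values $b$ and $c$ are integral. If $|p|<1$, they are units with $c\equiv e$ and $b\equiv-c^2$.
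\end{lemma}

\begin{proof}
The first assertion holds because $p$ is a square in $\Q_2$. If \eqref{max} failed, we would have $p\eta^2/\xi^2\equiv1$, and $p$ would be a square. For $\theta\in L$, formula \eqref{max} gives $|\theta^2-p|\geq|p|$. Hence $|c-e|\leq|p|$ on $\PP^1(L)$, and the rest follows.
\end{proof}

\begin{lemma}\label{norms}
Let $L$ be a local field in which $p$ is not a square. Then $L$ is non-archimedean of odd residue characteristic. The group of norms from $L(\sqrt p)^*$ is $L^{*2}\cup pL^{*2}$, and it contains $-1$.
\end{lemma}

\begin{proof}
The prime $p$ is a square in $\mathbb R$ and in $\Q_2$, which gives the first assertion. By (H1), the norm group consists of two square classes. Write $p=k^2+l^2$ with $k,l\in\mathbb Z$. Then $-1=(k/l)^2-p(1/l)^2$ is a norm. So is $-p$, and therefore so is $p$.
\end{proof}

\section{Families of quartic del Pezzo surfaces and hyperelliptic curves}\label{secfam}

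Let $g\geq1$. For $\theta\in U$, with $b$ and $c$ as in \eqref{bc}, let $\bX_\theta$ be the curve
\begin{equation}\label{eqX}
s^2=F(t),\qquad F(t)=p+(t-1)(t+c)(pb\,t^{2g}+c).
\end{equation}
We always mean its projective model $s^2=w^{2g+2}F(t/w)$ in the weighted plane $\PP(1,1,g+1)$, with coordinates $(t:w:s)$. Let $\bS_\theta\subset\PP^4$ be the surface
\begin{equation}\label{eqS}
\left\{
\begin{aligned}
x^2-py^2&=uv,\\
z^2-pv^2&=\bigl(u+(c-1)x-cv\bigr)(pb\,u+cv).
\end{aligned}
\right.
\end{equation}
Both families are flat over $U$, being finite flat covers of $\PP^1\times U$ and $\PP^2\times U$ through $(t:w)$ and $(x:u:v)$. Their Zariski closures in $\PP(1,1,g+1)\times\PP^1$ and $\PP^4\times\PP^1$ are our families $\bX\to\PP^1$ and $\bS\to\PP^1$. For $K=\Q$, $p=17$ and $e=3$, the fiber $\bX_\infty$ is the curve \eqref{example}.

We write $\bY$ for the family $\bX$ of genus $g=1$. The formula
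\[
(x:y:z:u:v)=(tw:0:s:t^2:w^2)
\]
embeds $\bY$ in $\bS$ over $\PP^1$. For $\theta\in U$ it identifies $\bY_\theta$ with the section of $\bS_\theta$ by the hyperplane $y=0$.

\section{Geometry of the families}\label{secgeo}

\begin{proposition}\label{smooth}
For every $\theta\in\PP^1(K)$, the fiber $\bX_\theta$ is a smooth curve of genus $g$ and $\bS_\theta$ is a smooth del Pezzo surface of degree $4$. Consequently the same holds for the generic fibers.
\end{proposition}

\begin{proof}
Work in $K_\pi$, where $\pi\mid p$ is a prime modulo which $e$ is not a square. As $-1$ is a square modulo $p$, Lemma \ref{valued} shows that $b$ and $c$ are units with $c\not\equiv\pm1$. Since $F\equiv c(t-1)(t+c)$, Hensel's lemma gives two distinct integral roots of $F$. The leading coefficient $pb$ has valuation $1$, so the Newton polygon of $F$ ends with the segment from $(2,0)$ to $(2g+2,1)$. The other $2g$ roots therefore have valuation $-1/(2g)$ and are the roots of one irreducible factor. Thus $F$ is separable of degree $2g+2$, which settles the case of $\bX_\theta$.

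Now take $g=1$ and write \eqref{eqS} as $py^2=q_1$, $z^2=q_2$, where
\[
q_1=x^2-uv,\qquad q_2=pv^2+\bigl(u+(c-1)x-cv\bigr)(pb\,u+cv).
\]
Both ternary forms are nondegenerate; for $q_2$ this is because $pb(c-1)\neq0$. As $q_2$ takes the value $F(t)$ at $(x,u,v)=(t,t^2,1)$, the conics $q_1=0$ and $q_2=0$ meet in four distinct points, hence transversally.

At a singular point of $\bS_\theta$ we would have $\lambda y=\mu z=0$ and $\lambda\,dq_1+\mu\,dq_2=0$ for some $(\lambda,\mu)\neq(0,0)$. The vector $(x,u,v)$ is nonzero on $\bS_\theta$, so neither differential vanishes, and $\lambda\mu\neq0$. Then $y=z=0$ and the conics are tangent at $(x:u:v)$, a contradiction. So $\bS_\theta$ is a smooth complete intersection of two quadrics.
\end{proof}

The next statement shows that the families are nontrivial, and that infinitely many of them are pairwise nonisomorphic.

\begin{proposition}\label{variation}
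Let $\bV$ be $\bX$ or $\bS$.
\begin{enumerate}
\item The family $\bV\to\PP^1$ is not isotrivial.
\item A given variety is $\bar K$-isomorphic to a fiber $\bV_\theta$, $\theta\in\PP^1(K)$, for only finitely many values of $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over an algebraically closed field of characteristic $0$, attach to a hyperelliptic curve $C$ the finite set $R(C)$ of cross-ratios of four distinct branch points. It depends only on $C$; in genus $1$ it is determined by $j(C)$. For a quartic del Pezzo surface $\Sigma$, let $R(\Sigma)$ be the union of the sets $R(C)$ over the smooth genus $1$ curves $C$ that are fixed loci of automorphisms of $\Sigma$. The automorphism group is finite \cite[\S8.6]{Dol}, so $R(\Sigma)$ is finite too. Both sets are unchanged by extension of the algebraically closed ground field. For the fibers in Proposition \ref{smooth}, the involution $y\mapsto-y$ gives $R(\bY_\theta)\subset R(\bS_\theta)$.

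Consider such a fiber, and a non-archimedean absolute value on the algebraic closure of its ground field with $|c|=1$ and $|pb|<1$. The reduction of $F$ has degree $2$. So $F$ has exactly two integral roots $r_1,r_2$, and at least two nonintegral roots $r_3,r_4$. Their cross-ratio
\[
\rho=\frac{r_1-r_3}{r_2-r_3}\cdot\frac{r_2-r_4}{r_1-r_4}
\]
is different from $1$, while both factors are $\equiv1$. Hence $R(\bV_\theta)$ contains an element $\rho$ with $0<|\rho-1|<1$.

For (1), take the generic fiber and an absolute value, trivial on $\bar K$, lying above a zero of $b$. Then $\rho\notin\bar K$, so the geometric generic fiber cannot be defined over $\bar K$. For (2), take a $p$-adic absolute value. A given algebraic number $\rho$ satisfies $0<|\rho-1|<1$ at places above only finitely many primes.
\end{proof}

\section{Arithmetic of the families}\label{secarith}

\subsection{The main result}

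\begin{thm}\label{arith}
Let $g\geq1$, let $p$ and $e$ be as in \S\ref{secpar}, and let $\bV$ be one of $\bX$, $\bY$, $\bS$.
\begin{enumerate}
\item For every local field $L$, the map $\bV(L)\to\PP^1(L)$ is onto. In particular, the fiber over any closed point of $\PP^1$ is everywhere locally solvable.
\item Let $\theta\in\PP^1(K)$. Over every extension $K'/K$ of odd degree, $K$ included, there is a Brauer--Manin obstruction to the Hasse principle on $\bV_\theta$. In particular, $\bV_\theta$ has no zero-cycle of odd degree.
\end{enumerate}
\end{thm}

Part (1) is proved in \S\ref{seclocal} and part (2) in \S\ref{secglobal}. Together with Propositions \ref{smooth} and \ref{variation}, they give Theorem \ref{main}.

\begin{remark}
For odd $g$ one can also have curves of genus $g$ that map to $\bY_\theta\subset\bS_\theta$, as those of \cite{HL} do. Take $s^2=F(t^{(g+1)/2})$, where $F$ is the quartic defining $\bY_\theta$. The rational fibers are smooth because $F(0)\neq0$. The proof of (1) applies unchanged, and (2) follows from the map to $\bY_\theta$.
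\end{remark}

\begin{corollary}\label{sha}
Let $\bE\to\PP^1$ be the Jacobian fibration of $\bY$. Its $j$-invariant is not constant, and $[\bY_\theta]$ is an element of order $2$ of $\Sha(K,\bE_\theta)$ for every $\theta\in\PP^1(K)$. Explicitly, $\bE_\theta$ is the curve $\eta^2=\xi^3-27I\xi-27J$, where $I$ and $J$ are the classical invariants of the quartic $F$.
\end{corollary}

\begin{proof}
The first assertion is Proposition \ref{variation}(1). By Theorem \ref{arith}, the class $[\bY_\theta]$ is locally trivial and nonzero. It is killed by $2$ because $\bY_\theta$ has a point over $K(\sqrt p)$. For the equation of the Jacobian, see \cite{Cre}.
\end{proof}

\subsection{Local solvability}\label{seclocal}

\begin{proof}[Proof of Theorem \ref{arith}(1)]
Since $\bY\subset\bS$, it is enough to treat $\bX$. We have $F(1)=p$ and $F(0)=b$, and the coefficient of $t^{2g+2}$ is $pb$. So for $\theta\in U$ the fiber $\bX_\theta$ contains the points
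\[
(t:w:s)=(1:1:\sqrt p),\qquad(0:1:\sqrt b),\qquad(1:0:\sqrt{pb}).
\]
The first does not depend on $\theta$, so it lies on every fiber of the closure $\bX$. We are thus done if $p$ is a square in $L$. Otherwise $\PP^1(L)=U(L)$, and $b=-(c^2-p)$ is a nonzero norm from $L(\sqrt p)$ by Lemma \ref{norms}. By the same lemma, $b$ or $pb$ is a square in $L$.
\end{proof}

\subsection{Global nonexistence of odd degree zero-cycles}\label{secglobal}

The chart $v=1$ of $\bS_\theta$ and the chart $w=1$ of $\bX_\theta$ are both given by
\begin{equation}\label{chart}
z^2-p=fh,\qquad\text{where}\quad
\left\{
\begin{aligned}
u&=x^2-py^2,\\
f&=u+(c-1)x-c,\\
h&=pb\,u^n+c.
\end{aligned}
\right.
\end{equation}
For the surface, $n=1$. For the curve, $n=g$ and $(x,y,z)=(t,0,s)$. In both cases $u^{n+1}$ is a square. The obstruction will come from the quaternion class
\[
\cA=(p,f).
\]

\begin{proposition}\label{key}
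Let $L\supset K$ be a complete discretely valued field in which $p$ is not a square, and let $\theta\in\PP^1(L)$. At every $L$-point of the chart \eqref{chart} of $\bV_\theta$ we have $f\neq0$, and:
\begin{enumerate}
\item if $|p|=1$, then $\val(f)$ is even;
\item if $|p|<1$ and $L$ is a local field, then $(p,f)_L=(p,e)_L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $fh=z^2-p\neq0$. By Lemma \ref{valued}, $b$ and $c$ are integral and $|x|^2\leq|u|$. Therefore
\begin{equation}\label{dichotomy}
\begin{aligned}
|u|\leq1&\ \Longrightarrow\ f\text{ and }h\text{ are integral},\\
|u|>1&\ \Longrightarrow\ f/u\equiv1.
\end{aligned}
\end{equation}

(1) By \eqref{max} we have $|fh|\geq1$, so $f$ is a unit if $|u|\leq1$. If $|u|>1$, then $\val(f)=\val(u)$, which is even by \eqref{max}.

(2) Now $c$ is a unit with $c\equiv e$, so we must show that $(p,f)_L=(p,c)_L$. Since $fh$ is a norm from $L(\sqrt p)$, we have $(p,f)_L=(p,h)_L$. If $|pu^n|<1$, then $h\equiv c$ and we are done.

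Suppose that $|pu^n|\geq1$. Then $|u|>1$, and \eqref{dichotomy} gives $(p,f)_L=(p,u)_L=1$, because $u$ is a norm. It remains to see that $(p,c)_L=1$. If $\val(p)$ is even, this follows from (H1). If $\val(p)$ is odd, rewrite \eqref{chart} as
\[
\frac{z^2}{pu^{n+1}}=\frac1{u^{n+1}}+\frac fu\Bigl(b+\frac c{pu^n}\Bigr).
\]
The right side is integral and $\equiv-c^2+c/(pu^n)$. The left side is zero or has odd valuation, so it is not a unit. Hence $cpu^n\equiv1$, and $c\in pu^nL^{*2}$. Both $u$ and $p$ are norms (Lemma \ref{norms}), so $(p,c)_L=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arith}(2)]
Put $W=\bV_\theta$, which is smooth, projective and geometrically integral. The residue of $\cA$ along a prime divisor $D\subset W$ is the class of $p^{\val_D(f)}$ in $K(D)^*/K(D)^{*2}$. It is trivial if $p$ is a square in $K(D)$. Otherwise $\val_D(f)$ is even, by Proposition \ref{key}(1) applied to the completion of $K(W)$ along $D$ and the generic point of $W$. All residues vanish, so $\cA\in\Br(W)$ by purity \cite[\S3.7]{CTS}.

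We claim that, for every local field $L$ and every $P\in W(L)$,
\begin{equation}\label{evaluation}
\cA(P)=
\begin{cases}
(p,e)&\text{if $L$ has residue characteristic }p,\\
0&\text{otherwise}
\end{cases}
\end{equation}
in $\Br(L)$. If $p$ is a square in $L$, both sides vanish. If not, $L$ is non-archimedean of odd residue characteristic, and Proposition \ref{key} and (H1) give \eqref{evaluation} for $P$ in the chart \eqref{chart}. Such points are dense in $W(L)$ by the implicit function theorem, and $P\mapsto\cA(P)$ is locally constant. This proves the claim.

Let $K'/K$ have odd degree. By \eqref{evaluation} and \eqref{product}, the local invariants of $\cA$ add up to $1/2$ at every adelic point of $W$ over $K'$. The reciprocity law then gives $W(K')=\varnothing$. So all closed points of $W$ have even degree, and so do all zero-cycles.
\end{proof}

\section{Total spaces of the families}\label{sectotal}

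In \cite[\S6]{HL}, an obstruction on the total spaces is obtained from a study of their singularities and Harari's fibration theorems. For our families it comes with the proof just given, since Proposition \ref{key} allows any $\theta\in\PP^1(L)$.

\begin{thm}
Every smooth proper model $W$ of $\bX$, $\bY$ or $\bS$ violates the Hasse principle, with a Brauer--Manin obstruction given by $\cA$.
\end{thm}

\begin{proof}
The total space $\bV$ is flat over $\PP^1$ with geometrically integral generic fiber, so it is geometrically integral. It is smooth along $\bV_\infty$, which has points over each $K_\pi$. By the implicit function theorem, $\bV(K_\pi)$ is Zariski dense in $\bV$, and hence $W(K_\pi)\neq\varnothing$.

A dense open subset of $W$ is an open subset of \eqref{chart}, with $\theta$ as an additional coordinate. The proof of Theorem \ref{arith}(2) therefore applies to $W$. It shows that $\cA\in\Br(W)$ and that \eqref{evaluation} holds, so the local invariants add up to $1/2$ at every adelic point.
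\end{proof}

\end{document}
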